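\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\def\D{\mathsf{D}}
\def\m{\mathfrak{m}}
\def\r{\mathfrak{r}}
\def\c{\mathfrak{c}}
\def\g{\mathfrak{g}}
\def\Lb{\overline{L}}
\def\cD{\mathcal{D}}
\def\cW{\mathcal{W}}
\def\Dsg{\mathsf{D}_{\mathrm{Sg}}}
\def\lotimes{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\Mon}{Mon}

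\title{Duality for singularity categories of Koszul Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We determine when duality fixes every thick subcategory of the singularity category of an isolated singularity whose tangent cone is Koszul and Gorenstein, the residue field being uncountable of characteristic zero. This happens exactly when the ring is a complete intersection or its tangent cone has regularity at most two. In every other case we construct a maximal Cohen--Macaulay module that does not build its dual. For non-isolated singularities the same holds for the subcategories supported at the closed point.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Answering a question of Dao and Takahashi \cite{DT}, Stevenson \cite{Ste} proved that over a complete intersection $R$ the duality $\RHom_R(-,R)$ fixes each thick subcategory of $\D^b(\modu R)$ and of the singularity category $\Dsg(R)$. Liu and Pollitz \cite{LP} later removed his assumption that $R$ be a quotient of a regular ring. Stevenson asked whether the converse holds and, if not, which Gorenstein rings have this property.

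For the singularity category, which is the setting of the original question, examples are known on both sides. Jorgensen and \c{S}ega \cite{JS} found particular Gorenstein rings with a module of bounded Betti numbers whose dual has exponentially growing Betti numbers. Such a module cannot build its dual. On the other hand, Kimura \cite{Kim} recently showed that a Gorenstein local algebra with $\m^3=0$ and embedding dimension at least three is dominant in the sense of Takahashi \cite{TakDom}: its singularity category has no nonzero proper thick subcategory. So self-duality in $\Dsg(R)$ does not characterize complete intersections.

We show that among Koszul singularities the theorems of Stevenson and Kimura account for all instances of self-duality. Let $R$ be a local ring, with uncountable residue field of characteristic zero, whose tangent cone $G$ is Koszul and Gorenstein. Theorem~\ref{thm_main} says that every thick subcategory of $\Dsg(R)$ supported at the closed point is self-dual if and only if $R$ is a complete intersection or $\reg G\le 2$. Otherwise there is a maximal Cohen--Macaulay module $M$ that does not build $M^*$. If moreover the homotopy Lie algebra of an artinian reduction has no centre, then $M$ and $M^*$ generate thick subcategories meeting in zero. This applies to cones over canonical curves and over Grassmannians (Corollary~\ref{cor_examples}). For the bounded derived category of these rings the converse of Stevenson's theorem holds without exception (Corollary~\ref{cor_db}). We do not obtain a classification for arbitrary Gorenstein rings; see Remark~\ref{rem_limits}.

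Growth of Betti numbers plays no role in the proof. We construct a module over the Ext algebra of the residue field which, after a localization, is a brick, meaning that its nonzero homogeneous endomorphisms are invertible. Ringel's simplification \cite{Rin} then gives a thick subcategory, and this turns out to miss the dual. The brick is glued from elements of the homotopy Lie algebra that act non-nilpotently on each other. Such elements were first used to study rings that are not complete intersections by Avramov and Halperin \cite{AH}. The bound on Engel elements which supplies them here is a variant of results of F\'elix, Halperin, Jacobsson, L\"ofwall and Thomas \cite{FHJLT,FHT}.

\section{Engel subalgebras of the homotopy Lie algebra}\label{sec_engel}

Throughout, $k$ is an uncountable field of characteristic zero. Lie algebras are graded, with the sign rule, and elements are taken to be homogeneous. In this section and the next we fix an artinian local ring $A$ with residue field $k$. We assume that $\gr A$ is Koszul and Gorenstein and that $A$ is \emph{not} a complete intersection. Let $n$ be the embedding dimension of $A$, let $s$ be the socle degree of $\gr A$, and put $U=\Ext^*_A(k,k)$.

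We collect the standard facts that we need. The subalgebra of $U$ generated by $U_1$ is the quadratic dual of $\gr A$ \cite{Lof}. It is all of $U$, because the Betti numbers of $k$ over $A$ are bounded by those over $\gr A$ \cite{Fro}. Hence $U$ is the enveloping algebra of a Lie algebra $L$ generated by $L_1$, the homotopy Lie algebra of $A$ \cite[Chapter 10]{Avr}. We have $\dim L_1=n$, and $\dim L_2$ is the number of quadrics defining $\gr A$. As $\gr A$ is Frobenius, \cite[Proposition 5.10]{Smi} gives
\begin{equation}\label{eq_gor}
\operatorname{gl.dim}U=s\qquad\text{and}\qquad \Ext^i_U(k,U)=0\ \text{ for } i\ne s.
\end{equation}
The ring $\gr A$ is a proper quotient of a complete intersection of $n$ quadrics. The latter has a simple socle in degree $n$, so
\begin{equation}\label{eq_numbers}
s<n<\dim L_2 .
\end{equation}
Finally, $U$ is free over the enveloping algebra of any subalgebra of $L$. Since an exterior algebra has infinite global dimension, every nonzero odd element of $L\otimes_k\bar k$ has nonzero square.

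\begin{defn}
The \emph{Engel subalgebra} of a nonzero $x\in L$ is
\[
N(x)=\{v\in L \mid (\ad x)^jv=0\text{ for } j\gg0\}.
\]
We put $T(x)=kx$ if $x$ is even and $T(x)=kx\oplus kx^2$ if $x$ is odd. Nonzero elements $x$ and $y$ are \emph{independent} if $T(x)\cap N(y)=0=T(y)\cap N(x)$.
\end{defn}

Note that $T(x)\subseteq N(x)$. For odd $x$ we have $N(x)=N(x^2)$, and $T(x)\cap N(y)=0$ if and only if $x^2\notin N(y)$.

\begin{lem}\label{lem_engel}
Let $y_1,\dots,y_t$ be linearly independent even elements of $L$ with $y_j\in N(y_i)$ for all $i,j$. Then $t\le s$.
\end{lem}
\begin{proof}
Order the $y_i$ by non-decreasing degree. Let $\g_i$ be the subalgebra generated by $y_i,\dots,y_t$, with $\g_{t+1}=0$. Then $y_i\notin\g_{i+1}$. The projective dimension of $k$ over $U(\g_i)$ is at most $s$, so it suffices to show that it is larger than the projective dimension $p$ of $k$ over $U(\g_{i+1})$.

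Write $V=U(\g_i)$, $y=y_i$ and $M=V\otimes_{U(\g_{i+1})}k$. Then $\Tor^V_p(k,M)\neq0$, and $y$ acts injectively on $M$ by the Poincar\'e--Birkhoff--Witt theorem. As $\ad y$ is locally nilpotent on $V$, the powers of $y$ form an Ore set. The localization $V_y$ is flat and $k\otimes_VV_y=0$, so $\Tor^V_*(k,M_y)=0$. Hence $\Tor^V_{p+1}(k,M_y/M)\neq0$.
\end{proof}

We say that a property holds for a \emph{very general} point of a finite dimensional vector space if it holds outside countably many proper Zariski closed subsets. Such points exist because $k$ is uncountable.

\begin{lem}\label{lem_indep}
A very general pair in $L_1\times L_1$ is independent. For all but finitely many even $d>0$, a very general pair in $L_d\times L_1$ is independent.
\end{lem}
\begin{proof}
Suppose that for some $j$ we have $(\ad\eta)^j(\xi^2)=0$ for all $\xi,\eta\in L_1$. The squares span $L_2$, so Lemma~\ref{lem_engel} applies to a basis of $L_2$ consisting of squares. This contradicts \eqref{eq_numbers}, and the first assertion follows.

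Fix an independent pair $\xi_0,\eta_0\in L_1$, and let $\mathfrak e$ be the subalgebra generated by $L_2$. For each even $d>0$ the element $(\ad\eta_0^2)^{d/2-1}(\xi_0^2)$ lies in $\mathfrak e_d$ and not in $N(\eta_0)$. So $\mathfrak e_d\ne0$, and none of the maps $(\alpha,\xi)\mapsto(\ad\xi)^j\alpha$ vanishes identically on $L_d\times L_1$.

If one of the maps $(\alpha,\xi)\mapsto(\ad\alpha)^j(\xi^2)$ vanishes identically, then $\mathfrak e\subseteq N(\alpha)$ for every nonzero $\alpha\in L_d$. Choose a nonzero element of $\mathfrak e_d$ for each such $d$. By Lemma~\ref{lem_engel} there are at most $s$ such values of $d$.
\end{proof}

Let $\r$ be the set of $v\in L$ with $(\ad L_1)^jv=0$ for $j\gg0$, and put $\Lb=L/\r$. As $L_1$ generates $L$, the set $\r$ consists of the elements that generate a finite dimensional ideal. It is an ideal, and it is zero exactly when $L$ has trivial centre. No nonzero element of $\Lb$ commutes with $L_1$. For degree reasons, $\r\subseteq N(x)$ for every nonzero $x\in L$, and $N(x)=L$ for every nonzero $x\in\r$.

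\begin{lem}\label{lem_radical}
The ideal $\r$ is finite dimensional, and its even part has dimension less than $s$.
\end{lem}
\begin{proof}
If $\xi,\eta\in L_1$ are independent then $\xi^2\notin\r$. Apply Lemma~\ref{lem_engel} to $\xi^2$ together with linearly independent even elements of $\r$. This bounds the even part. Nonzero odd elements have nonzero squares, so the degrees of the odd elements of $\r$ are bounded as well.
\end{proof}

\begin{lem}\label{lem_degone}
Let $v\in\Lb_1$, and suppose that $[\xi,v]$ and $\xi^2$ are linearly dependent in $\Lb_2$ for every $\xi\in L_1$. Then $v=0$.
\end{lem}
\begin{proof}
Suppose $v\neq0$. Define maps $L_1\to\Lb_2$ by $\varphi(\xi)=[\xi,v]$ and $q(\xi)=\xi^2$. Then $\varphi\ne0$. If $\varphi$ had rank one, then $q$ would take a dense set, and hence all of $L_1$, into a line. This is impossible, since the squares of an independent pair are linearly independent modulo $\r$.

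So two coordinates $\varphi_1,\varphi_2$ of $\varphi$ are linearly independent. The identities $\varphi_iq_j=\varphi_jq_i$ now show that $q=\ell\varphi$ for a linear form $\ell$. Thus squaring maps a subspace of $L_1$ of dimension $n-1$ into $\r_2$. It has no nontrivial zero over $\bar k$, so $\dim\r_2\geq n-1\ge s$. This contradicts Lemma~\ref{lem_radical}.
\end{proof}

\begin{notation}\label{not_letters}
Using Lemma~\ref{lem_indep}, we fix $\xi_1,\dots,\xi_r\in L_1$ and elements $\alpha,\alpha'\in L$ of \emph{different} even degrees such that:
\begin{itemize}
\item[$(a)$] each $\xi_i$ is independent of $\alpha$, of $\alpha'$, and of $\xi_j$ for $j\neq i$;
\item[$(b)$] no nonzero cubic form on $L_1$ vanishes at all the $\xi_i$.
\end{itemize}
A very general choice with $r=\binom{n+2}{3}$ will do. We call these $r+2$ elements \emph{letters}.
\end{notation}

\begin{lem}\label{lem_test}
If $v\in\Lb$ satisfies $[\xi_i,v]\in T(\xi_i)$ in $\Lb$ for every $i$, then $v=0$.
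\end{lem}
\begin{proof}
By $(b)$ the $\xi_i$ span $L_1$. If $v$ has degree at least two then $[\xi_i,v]=0$ for all $i$, so $v=0$. If $v$ has degree one, then by $(b)$ the cubic map $\xi\mapsto[\xi,v]\wedge\xi^2$ vanishes identically, and Lemma~\ref{lem_degone} applies.
\end{proof}

\section{A brick over the Ext algebra}\label{sec_brick}

The ideal $\r$ may contribute endomorphisms to the module that we are going to build, so we first invert it. A reader interested only in Lie algebras with trivial centre can take $\cD=k$ and $\Lambda=U$.

The algebra $U(\r)$ is noetherian. It is a domain by the theorem of Aubry and Lemaire \cite{AL}, which says that an enveloping algebra is a domain if no nonzero odd element has square zero over $\bar k$. So the set $\Omega$ of its nonzero homogeneous elements is an Ore set, and $\cD=\Omega^{-1}U(\r)$ is a graded division ring.

The set $\Omega$ is also an Ore set in $U$. Indeed, for $x\in L$ and $w\in\Omega$ we have $wx=\pm xw+u$ with $u\in U(\r)$. If $w'u=u'w$ with $w'\in\Omega$, then $(w'w)x=(\pm w'x+u')w$. The left Ore condition passes to sums and products, and the right one is symmetric. We put $\Lambda=\Omega^{-1}U$ and write $M_\Lambda=\Lambda\otimes_UM$.

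Filter $\Lambda$ by \emph{order}, giving $\cD$ order zero and the elements of $L$ order at most one. Since $[L,\cD]\subseteq\cD$, the Poincar\'e--Birkhoff--Witt theorem gives
\[
\gr\Lambda=S(\Lb)\otimes\cD ,
\]
where $S$ denotes the free graded-commutative algebra. The leading term of a nonzero element is called its \emph{symbol}.

For a graded subspace $P\subseteq L$, let $\Mon(P)$ be the span of the ordered monomials in a basis of $P$. Given any ordered decomposition of $L$ into graded subspaces, one of which is $\r$, the algebra $\Lambda$ is the tensor product, as a filtered vector space, of the corresponding spaces $\Mon(P)$, with $\cD$ in the place of $\Mon(\r)$. We refer to this as PBW. For a letter $x$ we have $T(x)\cap\r=0$ and $\Mon(T(x))=k[x]$. Placing $T(x)$ first or last, we obtain:
\begin{itemize}
\item $x$ is a non-zero-divisor on both sides of $\Lambda$;
\item $\gr(\Lambda/\Lambda x)$ and $\gr(\Lambda/x\Lambda)$ are both equal to $S(\Lb/T(x))\otimes\cD$;
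\item if $y$ is another letter, then $x$ acts injectively on $\Lambda/\Lambda y$, because the sum $T(x)+\r+T(y)$ is direct.
\end{itemize}
For a subalgebra $\g\supseteq\r$, let $H(\g)$ be the subalgebra of $\Lambda$ generated by $\g$ and $\cD$. We abbreviate $H(N(x))$ to $H_x$.

We will twice use the following observation. Let $W$ be a positively graded vector space, and let $\sigma\in S^t(W)\otimes\cD$ be nonzero with $t>0$. The \emph{top degree} of $\sigma$ is the least $e$ with $\sigma\in S(W_{\le e})\otimes\cD$. Its \emph{top space} is the smallest subspace $V\subseteq W_e$ with $\sigma\in S(W_{<e}\oplus V)\otimes\cD$. Both are preserved by injective graded linear maps $W\to W'$. In characteristic zero, $V$ is the annihilator of those linear forms on $W_e$ whose partial derivatives kill $\sigma$. So for a basis $v_1,\dots,v_a$ of $V$ the derivatives $\partial\sigma/\partial v_i$ are linearly independent over $k$.

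Now let $\delta$ be a derivation of degree $b>0$ preserving $W$ and $\cD$. The only part of $\delta\sigma$ involving variables of degree $e+b$ is
\begin{equation}\label{eq_top}
\sum_{i=1}^a\delta(v_i)\,\frac{\partial\sigma}{\partial v_i}.
\end{equation}

\begin{lem}\label{lem_torsion}
Let $x$ be a letter and $p\in\Lambda$. If $xp\in\Lambda x$, then $p\in H_x+\Lambda x$.
\end{lem}
\begin{proof}
Let $y=x$ if $x$ is even and $y=x^2$ otherwise. Then $y$ kills the class of $p$ in $\Lambda/\Lambda x=\Lambda\otimes_{H_x}J$, where $J=H_x/H_xx$. Filter this module by the number of factors from a complement of $N(x)$ in $L$. The bottom step is $J$. By PBW the $t$th quotient is $S^t(W)\otimes_kJ$, where $W=L/N(x)$, and $y$ acts on it as $\ad y\otimes1+1\otimes y$.

The map $\ad y$ is injective on $W$, by the definition of $N(x)$. By \eqref{eq_top} it is injective on $S^t(W)$ for $t>0$. Looking at the component of highest degree in the first tensor factor, we see that $y$ is injective on $S^t(W)\otimes J$ for $t>0$. Hence the class of $p$ lies in $J$.
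\end{proof}

\begin{lem}\label{lem_glue}
Let $x$ and $y$ be independent letters and $\c=N(x)\cap N(y)$. Suppose that $p,\tilde p,q\in\Lambda$ satisfy
\[
xp=\tilde px,\qquad yq\in\Lambda y,\qquad \tilde p-q\in x\Lambda+\Lambda y .
\]
Then there is $c\in H(\c)$ with $\tilde p\equiv c\pmod{x\Lambda}$ and $q\equiv c\pmod{\Lambda y}$. It satisfies $cx\in x\Lambda$, and the conditions $c=0$, $p\in\Lambda x$ and $q\in\Lambda y$ are equivalent.
\end{lem}
\begin{proof}
By Lemma~\ref{lem_torsion} we can write $p=h+ux$ and $q=h'+u'y$ with $h\in H_x$ and $h'\in H_y$. Put $\tilde h=\tilde p-xu$. Then $\tilde hx=xh$ lies in $H_x\cap\Lambda x=H_xx$, so $\tilde h\in H_x$. Moreover $\tilde h-h'\in x\Lambda+\Lambda y$.

By independence there is a decomposition
\[
L=T(x)\oplus P\oplus P''\oplus\c\oplus P'\oplus T(y)
\]
with $N(x)=T(x)\oplus P\oplus\c$ and $N(y)=\c\oplus P'\oplus T(y)$. By PBW,
\[
\Lambda=k[x]\otimes\Lambda^\circ\otimes k[y],\qquad
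\Lambda^\circ=\Mon(P)\otimes\Mon(P'')\otimes H(\c)\otimes\Mon(P'),
\]
and $\Lambda^\circ$ is a complement to $x\Lambda+\Lambda y$. Modulo $xH_x$, the element $\tilde h$ is congruent to an element of $\Mon(P)\otimes H(\c)$. Modulo $H_yy$, the element $h'$ is congruent to an element of $H(\c)\otimes\Mon(P')$. These two elements of $\Lambda^\circ$ are equal, so they are an element $c$ of $H(\c)$.

We have $cx\in\tilde px+x\Lambda=x\Lambda$. The last assertion holds because $H(\c)$ meets $x\Lambda$ and $\Lambda y$ in zero, while $\tilde p\in x\Lambda$ is equivalent to $p\in\Lambda x$.
\end{proof}

\begin{defn}\label{def_B}
Let $B$ be the graded left $U$-module with generators $g_1,\dots,g_r$ in degree $0$ and $g,g'$ in degree $1$, subject to
\[
\xi_ig_i=g+g'\quad(1\le i\le r),\qquad \alpha g=0,\qquad\alpha'g'=0 .
\]
Let $B'$ be the graded left $U$-module with generators $h_1,\dots,h_r$ in degree $0$ and $h,h'$ in the appropriate degrees, subject to
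\[
\xi_ih_i=0\quad(1\le i\le r),\qquad \alpha h=\textstyle\sum_ih_i,\qquad\alpha'h'=\sum_ih_i .
\]
\end{defn}

Both presentation matrices are square and triangular, with non-zero-divisors on the diagonal. So the presentations are free resolutions, and there are exact sequences
\begin{gather}
0\to U/U\alpha\oplus U/U\alpha'\to B\to\textstyle\bigoplus_iU/U\xi_i\to0,\label{eq_B}\\
0\to\textstyle\bigoplus_iU/U\xi_i\to B'\to U/U\alpha\oplus U/U\alpha'\to0,\label{eq_Bprime}
\end{gather}
in which we suppress shifts.

\begin{prop}\label{prop_brick}
The element $\xi_1$ acts injectively on $B_\Lambda$. Every nonzero homogeneous endomorphism of $B_\Lambda$, of any degree, is bijective.
\end{prop}
\begin{proof}
Write $B_0=\Lambda g\oplus\Lambda g'\subseteq B_\Lambda$. Each $\xi_i$ acts injectively on $B_0$. Suppose that $b\in B_\Lambda$ satisfies $\xi_ib=qg+q'g'$. Since $\xi_i$ is injective on $\Lambda/\Lambda\xi_j$ for $j\ne i$, we can write $b=pg_i+ug+u'g'$, where $\xi_ip=\tilde p\xi_i$ for some $\tilde p$. Comparing coefficients of $g$ and $g'$ gives
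\begin{equation}\label{eq_compat}
\tilde p-q\in\xi_i\Lambda+\Lambda\alpha,\qquad\tilde p-q'\in\xi_i\Lambda+\Lambda\alpha'.
\end{equation}
If $\xi_ib=0$ we may take $q=0$. Then $p\in\Lambda\xi_i$ by Lemma~\ref{lem_glue}, so $b\in B_0$ and hence $b=0$. This proves the first assertion.

Let $f$ be a homogeneous endomorphism. As $\alpha$ is injective on $\Lambda/\Lambda y$ for every other letter $y$, we have $f(g)=qg$ with $\alpha q\in\Lambda\alpha$. Likewise $f(g')=q'g'$ with $\alpha'q'\in\Lambda\alpha'$. Apply the previous paragraph to $b=f(g_i)$, and call the resulting elements $p_i$ and $\tilde p_i$. By \eqref{eq_compat} and Lemma~\ref{lem_glue} there are
\[
c_i\in H(N(\xi_i)\cap N(\alpha)),\qquad c_i'\in H(N(\xi_i)\cap N(\alpha'))
\]
such that $c_i\xi_i$ and $c_i'\xi_i$ lie in $\xi_i\Lambda$, and
\begin{equation}\label{eq_cong}
c_i\equiv q\ \ (\mathrm{mod}\ \Lambda\alpha),\qquad
c_i'\equiv q'\ \ (\mathrm{mod}\ \Lambda\alpha'),\qquad
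c_i\equiv\tilde p_i\equiv c_i'\ \ (\mathrm{mod}\ \xi_i\Lambda).
\end{equation}
If one of the $c_i$ or $c_i'$ vanishes, then by the last assertion of that lemma they all do. In this case $f$ kills $B_0$ and sends $g_i$ to an element of $B_0$ killed by $\xi_i$, so $f=0$.

Assume therefore that they are all nonzero, with symbols $\sigma_i$ and $\sigma_i'$. Put $\bar\c_i=(N(\xi_i)\cap N(\alpha))/\r$. Then $\sigma_i\in S(\bar\c_i)\otimes\cD$, and $\bar\c_i$ injects into both $\Lb/T(\alpha)$ and $\Lb/T(\xi_i)$. So the classes of $c_i$ in $\Lambda/\Lambda\alpha$ and in $\Lambda/\xi_i\Lambda$ have the same order as $c_i$, and their symbols are the images of $\sigma_i$. The same applies to $c_i'$ with $\alpha'$. By \eqref{eq_cong} all the $c_i$ and $c_i'$ have the same order $t$.

We claim that $t=0$. If not, all the $\sigma_i$ and $\sigma_i'$ have the same top degree $e$. As $\alpha$ and $\alpha'$ have different degrees, we may assume by symmetry that $\deg\alpha\neq e$. The $\sigma_i$ all have the same image in $S(\Lb/T(\alpha))\otimes\cD$, and $\Lb\to\Lb/T(\alpha)$ is bijective in degree $e$. So they all have the same top space $V\subseteq\Lb_e$. Let $v_1,\dots,v_a$ be a basis of $V$.

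The graded commutator $[\xi_i,c_i]$ has order at most $t$ and lies in $\xi_i\Lambda$. Hence $(\ad\xi_i)\sigma_i$ vanishes in $S(\Lb/T(\xi_i))\otimes\cD$. By \eqref{eq_top}, so does
\[
\sum_{j=1}^a[\xi_i,v_j]\,\frac{\partial\sigma_i}{\partial v_j}.
\]
The derivatives lie in $S(\bar\c_i)\otimes\cD$, so they stay linearly independent in this quotient. They involve only variables of degree at most $e$, while $[\xi_i,v_j]$ has degree $e+1$. It follows that $[\xi_i,V]\subseteq T(\xi_i)$ in $\Lb$, for every $i$. Lemma~\ref{lem_test} gives $V=0$, a contradiction.

Thus the $c_i$ and $c_i'$ are units of $\cD$. The commutators $[\alpha,c_1]$, $[\alpha',c_1']$ and $[\xi_i,c_i]$ lie in $\cD$. They also lie in $\Lambda\alpha$, $\Lambda\alpha'$ and $\xi_i\Lambda$ respectively, so they vanish. In particular $p_i\equiv\pm c_i$ modulo $\Lambda\xi_i$. So on each summand $\Lambda/\Lambda y$ at the two ends of \eqref{eq_B}, the map induced by $f$ is right multiplication by a unit that commutes with $y$ up to sign. Hence $f$ is bijective.
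\end{proof}

\section{Duality for the singularity category}\label{sec_sing}

We write $\langle\mathcal S\rangle$ for the thick subcategory generated by a set of objects $\mathcal S$. We continue for the moment with the artinian Gorenstein ring $A$, and put $Y^\vee=\Hom_A(Y,A)$. For $Y\in\D^b(\modu A)$, the sum
\[
E(Y)=\Ext^*_A(Y,k)
\]
is a graded left $U$-module, and $E$ takes triangles to long exact sequences of such modules.

The presentation matrix of $B$ has entries in $U$, so it equals $E(\phi)$ for a morphism $\phi$ between finite sums of shifts of $k$. Let $X$ be the cone of $\phi$. As $E(\phi)$ is injective, $E(X)$ is a shift of $B$.

\begin{lem}\label{lem_dual}
The module $E(X^\vee)$ is a shift of $B'$. Every nonzero homogeneous endomorphism of $B'_\Lambda$ is bijective.
\end{lem}
\begin{proof}
As $k^\vee\cong k$, duality induces a graded anti-automorphism $\theta$ of $U$. A nonzero $\xi\in U_1$ is the class of a module of length two, and the annihilator of this module determines the line $k\xi$. Duality preserves annihilators, so $\theta$ preserves every line in $U_1$ and is a scalar there. Since $L_1$ generates $L$, it follows that $\theta$ acts on each $L_d$ by a nonzero scalar. In particular it preserves $\Omega$ and extends to $\Lambda$.

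Up to signs on the diagonal, the matrix of $E(\phi^\vee)$ is obtained from that of $E(\phi)$ by transposing and applying $\theta$. After rescaling the generators this is the presentation of $B'$, which proves the first assertion.

It also shows that $B'_\Lambda$ is, up to shift, the right module $\Ext^1_\Lambda(B_\Lambda,\Lambda)$ made into a left module through $\theta$. The functor $\Ext^1_\Lambda(-,\Lambda)$ is a duality on the modules $M$ that have a finite free resolution of length one and satisfy $\Hom_\Lambda(M,\Lambda)=0$. The module $B_\Lambda$ is one of these, so the second assertion follows from Proposition~\ref{prop_brick}.
\end{proof}

\begin{prop}\label{prop_artinian}
In $\D^b(\modu A)$ the following hold.
\begin{itemize}
\item[$(a)$] $X^\vee\notin\langle X\rangle$.
\item[$(b)$] If $s\ge3$, then $X^\vee\notin\langle X,A\rangle$.
\item[$(c)$] If $s\geq3$ and $L$ has trivial centre, then $\langle X,A\rangle\cap\langle X^\vee,A\rangle=\langle A\rangle$.
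\end{itemize}
\end{prop}
\begin{proof}
We choose an exact functor $Q$ from graded $U$-modules to an abelian category $\mathcal C$, compatible with shifts. If $\r=0$ and $s\ge3$, let $Q$ be the Serre quotient by the finite dimensional modules. Otherwise let $Q=\Lambda\otimes_U-$, with values in graded $\Lambda$-modules. Note that $Qk=0$ whenever $s\ge3$.

Let $N$ be a shift of $B$ or $B'$. In both cases, morphisms $QM\to QN$ are the same as degree zero maps $M_\Lambda\to N_\Lambda$. This needs proof only in the first case, where $\Lambda=U$. There it holds because $N$ has a finite free resolution of length one, so \eqref{eq_gor} and $s\geq 3$ give $\Hom_U(k,N)=0=\Ext^1_U(k,N)$. Also $Q(U/U\xi_1)\neq0$, since $\alpha$ acts injectively on the nonzero module $\Lambda/\Lambda\xi_1$.

Let $\cW\subseteq\mathcal C$ consist of the objects having a finite filtration whose quotients are shifts of $QB$. Define $\cW'$ in the same way from $QB'$. By Proposition~\ref{prop_brick}, every nonzero morphism between shifts of $QB$ is invertible. By Lemma~\ref{lem_dual} the same is true of $QB'$. Ringel's simplification \cite[1.2]{Rin} says that in this situation $\cW$ and $\cW'$ are closed under kernels, cokernels and extensions in $\mathcal C$. Hence
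\[
\mathcal T=\{Y\mid QE(Y)\in\cW\}\qquad\text{and}\qquad\mathcal T'=\{Y\mid QE(Y)\in\cW'\}
\]
are thick subcategories of $\D^b(\modu A)$, containing $X$ and $X^\vee$ respectively. If $s\ge3$ both contain $A$, because $E(A)=k$.

By \eqref{eq_Bprime}, every nonzero object of $\cW'$ contains a shift of $Q(U/U\xi_1)$. As $\xi_1$ is injective on $B_\Lambda$, there is no nonzero morphism from $Q(U/U\xi_1)$ to a shift of $QB$, and so none to an object of $\cW$. Therefore $\cW\cap\cW'=0$, and $QE$ vanishes on $\mathcal T\cap\mathcal T'$.

Since $QE(X^\vee)\neq0$, this proves $(a)$ and $(b)$. In the situation of $(c)$, the equality $QE(Y)=0$ says that $\Ext^*_A(Y,k)$ is finite dimensional, that is, $Y$ is perfect.
\end{proof}

To pass to positive dimension we use the following standard observation.

\begin{lem}\label{lem_reduce}
Let $(R,\m,k)$ be a noetherian local ring and $R'=R/(x_1,\dots,x_d)$, where the $x_i$ form a regular sequence and are linearly independent modulo $\m^2$. If $Y\in\D^b(\modu R')$ has finite length cohomology, then $\langle Y\lotimes_RR'\rangle=\langle Y\rangle$ in $\D^b(\modu R')$.
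\end{lem}
\begin{proof}
By induction we may assume $d=1$. There is a natural triangle
\[
\Sigma Y\to Y\lotimes_RR'\to Y\xrightarrow{\ \chi_Y\ }\Sigma^2Y,
\]
which gives one inclusion. The middle map splits after restriction to $R$, so $\chi_k$ maps to zero in $\Ext^2_R(k,k)$. Since $x_1\notin\m^2$, the map $\Ext_{R'}(k,k)\to\Ext_R(k,k)$ is injective, by the change of rings theorem of Nagata and Shamash; see \cite[Sections 2.2 and 3.3]{Avr}. So $\chi_k=0$.

As $Y$ is a finite iterated extension of shifts of $k$, naturality gives $\chi_Y^j=0$ for some $j$. Then $Y$ is, up to shift, a summand of the cone of $\chi_Y^j$. This cone lies in $\langle Y\lotimes_RR'\rangle$ by the octahedral axiom.
\end{proof}

From now on $(R,\m,k)$ is a noetherian local ring whose tangent cone $G=\gr_\m R$ is Koszul and Gorenstein. An example is the localization of a Koszul Gorenstein graded $k$-algebra at its irrelevant ideal. Then $R$ is Gorenstein.

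Choose a maximal regular sequence of linear forms on $G$, lift it to $\m$, and let $A$ be the quotient of $R$ by the lifted sequence. Then $\gr A$ is the corresponding quotient of $G$. It is Koszul and Gorenstein with socle degree $s=\reg G$. The ring $A$ is a complete intersection if and only if $R$ is.

We identify $\Dsg(R)$ with the stable category of maximal Cohen--Macaulay modules \cite{Buc}, so that duality becomes $M\mapsto M^*=\Hom_R(M,R)$. Let $\Dsg^0(R)$ be the subcategory of modules that are free on the punctured spectrum. It is the thick subcategory generated by $k$ \cite[Section 2]{TakCM}, and it is all of $\Dsg(R)$ when $R$ is an isolated singularity.

\begin{thm}\label{thm_main}
Let $R$ be a noetherian local ring with uncountable residue field of characteristic zero, whose tangent cone $G$ is Koszul and Gorenstein. The following are equivalent:
\begin{itemize}
\item[$(i)$] every thick subcategory of $\Dsg^0(R)$ is closed under duality;
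\item[$(ii)$] $R$ is a complete intersection or $\reg G\le2$.
\end{itemize}
When these fail there is a maximal Cohen--Macaulay module $M$, free on the punctured spectrum, with $M^*\notin\langle M\rangle$ in $\Dsg(R)$. If in addition the homotopy Lie algebra of the artinian reduction $A$ has trivial centre, then $\langle M\rangle\cap\langle M^*\rangle=0$.
\end{thm}
\begin{proof}
Suppose that $(ii)$ fails. Then the results above apply to $A$, with $s\ge3$. Regard $X$ as a complex of $R$-modules, and let $M$ be a maximal Cohen--Macaulay module representing it in $\Dsg(R)$. It lies in $\Dsg^0(R)$. The complex $\RHom_R(X,R)$ is a shift of $X^\vee$, so $M^*$ represents a shift of $X^\vee$.

If $M^*\in\langle M\rangle$, then $X^\vee\in\langle X,R\rangle$ in $\D^b(\modu R)$. Applying $-\lotimes_RA$ and Lemma~\ref{lem_reduce} gives $X^\vee\in\langle X,A\rangle$ in $\D^b(\modu A)$. This contradicts Proposition~\ref{prop_artinian}$(b)$, so $(i)$ fails.

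Similarly, if $Y\in\D^b(\modu R)$ lies in both $\langle X,R\rangle$ and $\langle X^\vee,R\rangle$, then $Y\lotimes_RA$ lies in both $\langle X,A\rangle$ and $\langle X^\vee,A\rangle$. When the centre is trivial it is perfect by Proposition~\ref{prop_artinian}$(c)$, and then so is $Y$.

Conversely, suppose $(ii)$ holds. If $R$ is a complete intersection, then every thick subcategory of $\D^b(\modu R)$ is self-dual by \cite{Ste} and \cite[Theorem 1]{LP}, and $(i)$ follows. Otherwise $A$ is a finite dimensional Gorenstein local $k$-algebra with radical cube zero and embedding dimension at least three. Kimura's theorem \cite[Corollary 1.4]{Kim} says that over such an algebra $k\in\langle Z,A\rangle$ for every non-perfect $Z\in\D^b(\modu A)$.

Let $Y\in\D^b(\modu R)$ be non-perfect and take $Z=Y\lotimes_RA$. Over $R$ this is a Koszul complex on $Y$, so restricting scalars gives $k\in\langle Y,R\rangle$. Thus the only thick subcategories of $\Dsg^0(R)$ are zero and the whole category, and both are self-dual.
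\end{proof}

\begin{rem}
The maximal Cohen--Macaulay modules lying in $\langle M\rangle$ form a resolving subcategory. So, in the language of \cite{DT}, every ring as in the theorem that fails $(ii)$ has a resolving subcategory of maximal Cohen--Macaulay modules which is closed under cosyzygies but not under $R$-duals.
\end{rem}

The criterion is easy to apply to cones over smooth varieties, which are isolated singularities.

\begin{cor}\label{cor_examples}
Let $R$ be the local ring at the vertex of the cone over one of the following complex projective varieties.
\begin{itemize}
\item[$(a)$] A canonical curve of genus $g\geq5$ that is neither trigonal nor a plane quintic.
\item[$(b)$] The Grassmannian of $a$-planes in $\mathbb C^{a+b}$, with $2\le a\le b$, in its Pl\"ucker embedding.
\item[$(c)$] The Segre variety $\mathbb P^{a}\times\mathbb P^{a}$, with $a\geq1$.
\end{itemize}
Then every thick subcategory of $\Dsg(R)$ is self-dual if and only if, respectively, $g=5$; $a=2$ and $b\le3$; $a\le2$.
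\end{cor}
\begin{proof}
The coordinate rings are Gorenstein. They are Koszul by \cite{VF,PP} in case $(a)$, and because they have quadratic Gr\"obner bases in the other two cases. Their regularities are $3$, $(a-1)(b-1)$ and $a$. Their codimensions are $g-2$, $\binom{a+b}{a}-ab-1$ and $a^2$. A complete intersection of quadrics has regularity equal to its codimension. Among the rings in the list of regularity at least three, this leaves only the curves of genus five, and these are complete intersections.
\end{proof}

\section{Thick subcategories of the bounded derived category}

The hypothesis $s\ge3$ was needed only to discard the perfect complexes. In the bounded derived category the rings of regularity two are therefore no longer exceptional, and Stevenson's question has a positive answer for the rings we consider.

\begin{cor}\label{cor_db}
Let $R$ be as in Theorem~\ref{thm_main}. Every thick subcategory of $\D^b(\modu R)$ is closed under $\RHom_R(-,R)$ if and only if $R$ is a complete intersection.
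\end{cor}
\begin{proof}
One direction is \cite{Ste,LP}. If $R$ is not a complete intersection, then $X^\vee\notin\langle X\rangle$ over $A$ by Proposition~\ref{prop_artinian}$(a)$. The same then holds over $R$, as one sees by applying $-\lotimes_RA$ and Lemma~\ref{lem_reduce}.
\end{proof}

\begin{rem}\label{rem_limits}
Our method stops short of treating all Gorenstein rings. The Koszul hypothesis is used in three ways. Finite global dimension of $U$ produces independent elements, generation of $L$ in degree one lets finitely many of them detect the centre, and \eqref{eq_gor} controls the passage to the singularity category. The hypotheses on $k$ are used to choose very general elements and to take derivatives of symbols.

Theorem~\ref{thm_main} and its proof show that, for the rings considered here, self-duality in $\Dsg^0(R)$ forces $R$ to be a complete intersection or dominant. We do not know whether this dichotomy holds for every Gorenstein local ring.
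\end{rem}

\end{document}
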